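\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\bFp}{\bar{\mathbb{F}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Nm}{\operatorname{Nm}}

\begin{document}

\title{Crystalline Lifts via a Dense Conjugacy Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Lin's theorem that a completely reducible mod $p$
representation of a $p$-adic Galois group, with values in a split reductive
group, has a Hodge--Tate regular crystalline lift. The group theory comes down
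to the constancy of a characteristic polynomial on a coset, and the lift is
given by one formula. We also recover Lin's variant of the Steinberg--Winter
theorem, with one hypothesis fewer.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a split connected reductive group over $\bZ$.

\subsection{}
Let $H$ be a connected reductive group over an algebraically closed field $k$.
Following Serre, a subgroup $\Gamma\subset H$ is \emph{$H$-irreducible} if no
proper parabolic subgroup contains it, and \emph{$H$-completely reducible} if
each parabolic subgroup containing it has a Levi subgroup containing it.

To lift a Galois representation one looks for a maximal torus normalized by
Frobenius. The classical source of such tori is the following.

\begin{thm*}[Steinberg--Winter, {\cite[Theorem 7.5]{St68}}]
If a semisimple element of a linear algebraic group over $k$ normalizes a
closed subgroup $M$, then it normalizes a maximal torus of $M$.
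\end{thm*}

In characteristic $p$ the image of Frobenius need not be semisimple. Lin
\cite[Theorem 1]{Lin20} found a substitute, which we prove in the following form.

\begin{thm}[Theorem \ref{thm:irr}, Proposition \ref{prop:rank}]\label{thm:A}
Let $M\subset H$ be a connected reductive subgroup normalized by $g\in H$, and
put $\Gamma=\langle Z(M)^\circ,g\rangle$. Then $g$ normalizes a maximal torus
of $M$ in each of the following cases:
\begin{itemize}
\item $\Gamma$ is $H$-irreducible;
\item $\Gamma$ is $H$-completely reducible, $M$ and $H$ have the same rank, and
$\operatorname{char}k\neq2,3$.
\end{itemize}
\end{thm}

In the second case \cite{Lin20} also asks that $Z(M)$ be connected. The
statement there allows any ground field but concludes over its algebraic
closure, so it follows from ours by base change.

\subsection{}
Let $K$ be a finite extension of $\Qp$ with residue field $\kappa$, and let
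$K_f$ be its unramified extension of degree $f$. Galois representations are
continuous. Our main purpose is to give a short proof of the lifting theorem
\cite[Theorem 2]{Lin20}, which is parts (1) and (2) below. Part (3) is its
refinement concerning rationality.

\begin{thm}[\S\ref{sec:end}]\label{thm:B}
Let $\bF/\kappa$ be a finite extension and let $\bar\rho:G_K\to G(\bF)$ have
$G_{\bFp}$-completely reducible image.
\begin{enumerate}
\item[(1)] $\bar\rho$ lifts to a representation $G_K\to G(W(\bFp))$.
\item[(2)] For some $f$, $\bar\rho$ lifts to a Hodge--Tate regular crystalline
representation $G_K\to G(\cO_{K_f})\subset G(K^{\mathrm{ur}})$.
\item[(3)] One can take $f=[\bF:\kappa]$ if the derived group of $G$ is simply
connected, $\bar\rho$ is irreducible, and the image of inertia lies in an
$\bF$-split torus.
\end{enumerate}
\end{thm}

There is no condition on $p$ or $K$, and regularity is meant at every
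$\Qp$-embedding of $K$.

The proof has two steps. First, if $\bar\rho$ is irreducible, then Frobenius
has finitely many fixed points on the derived group $D$ of the connected
centralizer of inertia. Its $D$-conjugacy class is therefore dense in a coset
of $D$, and a look at eigenvalues gives $D=1$. So $\bar\rho$ normalizes a
maximal torus. Second, we define the lift on inertia by formula \eqref{eq:v},
and send Frobenius to an arbitrary lift in the normalizer of the torus.

\subsection{}
In \cite{Lin20} the first step starts from Steinberg's theorem on stable Borel
subgroups and develops a calculus of limits for non-commuting products of
cocharacters (``fake cocharacters''). The extension to tame $L$-groups in
\cite{Lin23} uses the same calculus, and Aoki's refinement with fixed
determinant \cite{Ao25} quotes its outcome. We need neither Steinberg's theorem
nor the calculus. From the second step of \cite{Lin20} we drop Tits' extended
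Weyl group, the lifting of tori, the modules of crystalline inertial
representations and the theory of co-labeled weights. Parts (1) and (2) of
Theorem \ref{thm:B} use only textbook structure theory, Lubin--Tate characters,
and the Borel--Tits theorem, which \cite{Lin20} already needs in order to prove
tameness. They do not use the Steinberg--Winter theorem.

Several ingredients are due to others.
\begin{itemize}
\item The statement of Lemma \ref{lem:dense} goes back to Winter \cite{Wi67} and
Steinberg \cite[10.12]{St68}. Cotner and Feng \cite[Lemma 10.1.1]{CF26} prove it,
by way of pinned automorphisms, among their preliminaries on $L$-parameters.
Applying such a statement to the centralizer of inertia is familiar from the
study of discrete $L$-parameters. We give a direct proof, whose opening step is
borrowed from the usual proof of Lang's theorem.
\item The tameness argument is that of \cite[Lemma 3]{Lin20}.
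\item The twisted norm in \S\ref{sec:formula} underlies Herzig's types
$\tau(w,\mu)$ \cite[\S6.4]{He09}, the obvious crystalline lifts of
Gee--Herzig--Savitt \cite[\S9.3]{GHS18}, and Lin's operator $\Xi$. The
telescoping identity we use also appears in \cite[Proposition 2]{Lin20}.
\item That the lift of Frobenius need not have finite order was noted in
\cite[\S3]{Ao25}.
\end{itemize}

\section{Stable maximal tori}

In this section groups are taken over $k$ and identified with their $k$-points.

\subsection{Preliminaries}
We use the following standard facts; see \cite[\S\S11, 13, 20]{Bo91}. A connected
group containing no nontrivial torus is unipotent. A semisimple element of $H$
lies in a maximal torus, and its connected centralizer is reductive. The Levi
subgroups of parabolic subgroups of $H$ are the centralizers of tori, or
equivalently of cocharacters; they are connected, reductive and of maximal rank.

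\begin{thm*}[Borel--Tits, {\cite[Corollaire 3.9]{BT71}}; see also {\cite[\S30]{Hu75}}]
For each closed unipotent subgroup $U\subset H$ there is a parabolic subgroup
$P$ with $U\subset R_u(P)$ and $N_H(U)\subset P$.
\end{thm*}

In particular, \emph{an $H$-irreducible subgroup normalizes no nontrivial closed
unipotent subgroup.} The next lemma is also well known.

\begin{lem}\label{lem:levi}
An $H$-completely reducible subgroup $\Gamma$ is an $L$-irreducible subgroup of
some Levi subgroup $L$ of a parabolic subgroup of $H$.
\end{lem}

\begin{proof}
Take a parabolic $P$ minimal among those containing $\Gamma$, and a Levi
subgroup $L\supset\Gamma$ of $P$. If a proper parabolic $Q$ of $L$ contained
$\Gamma$, the parabolic $QR_u(P)$ would contradict minimality.
\end{proof}

\subsection{A dense conjugacy class}

\begin{lem}\label{lem:dense}
Let $D\subset\GL(V)$ be a connected semisimple group normalized by
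$g\in\GL(V)$. If the centralizer $Z_D(g)$ is finite, then $D=1$.
\end{lem}

\begin{proof}
The morphism $D\to Dg$, $x\mapsto xgx^{-1}$, has finite fibers, and its source
and target are irreducible of the same dimension. So its image is dense, and
\emph{all elements of $Dg$ have the same characteristic polynomial.}

Choose a Borel subgroup of $D$ and a maximal torus in it. All such pairs are
$D$-conjugate, so some $n\in Dg$ normalizes both. Then $n$ permutes the positive
coroots, and hence commutes with their sum $\delta:\mathbb{G}_m\to D$. Let
$a\in\bZ$ be a weight of $\delta$ on $V$. Its weight space is $n$-stable, so it
contains an eigenvector of $n$, with eigenvalue $c\ne0$ say. For every
$t\in k^\times$, the element $\delta(t)n\in Dg$ has the eigenvalue $t^ac$. Only
finitely many eigenvalues occur in $Dg$, so $a=0$. Thus $\delta$ is trivial. As
$\langle\alpha,\delta\rangle=2$ for every simple root $\alpha$, the group $D$
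has no roots.
\end{proof}

\begin{thm}\label{thm:irr}
Let $M\subset H$ be a connected reductive subgroup, normalized by $g\in H$ and
centralized by a subgroup $A\subset H$. If $\Gamma=\langle A,g\rangle$ is
$H$-irreducible, then $M$ is a torus.
\end{thm}

\begin{proof}
Let $D$ be the derived group of $M$. The group $U=Z_D(g)^\circ$ commutes with
$\Gamma$. If $S\subset U$ is a torus, then the Levi subgroup $Z_H(S)$ contains
$\Gamma$ and so equals $H$. Thus $S$ is central in the semisimple group $D$, and
$S=1$. Hence $U$ is unipotent, and $U=1$ by Borel--Tits. Now embed $H$ in some
$\GL(V)$ and apply Lemma \ref{lem:dense}.
\end{proof}

\subsection{Subgroups of maximal rank}
The rest of this section completes Theorem \ref{thm:A} and plays no part in the
proof of Theorem \ref{thm:B}.

\begin{prop}\label{prop:rank}
In the second case of Theorem \ref{thm:A}, $g$ normalizes a maximal torus of $M$.
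\end{prop}

\begin{proof}
Put $Z=Z(M)^\circ$ and $C=Z_H(Z)\supset M$. Choose $L=Z_H(\lambda)$ for $\Gamma$
as in Lemma \ref{lem:levi}, where $\lambda$ is a cocharacter. By Theorem
\ref{thm:irr} applied in $L$, the group $S=Z_L(Z)=Z_C(\lambda)$ is a torus. It is
a maximal torus of $C$ normalized by $g$. This finishes the proof when $M=C$,
which is the case treated in \cite{Lin20}.

In general, the equality $Z_C(\lambda)=S$ shows that $\lambda$ is regular in $C$.
It singles out a set of simple roots of $(C,S)$, and $g$ permutes this set
because it commutes with $\lambda$. Write the adjoint group of $C$ as a product
$\prod C_i$ of simple groups. Since $M$ is generated by a maximal torus of $C$
and some of its root subgroups, $M$ contains $Z(C)$, and its image in
$\prod C_i$ is a product $\prod M_i$. It suffices to find a $g$-stable maximal
torus of $\prod M_i$.

Let $d$ be the length of the $g$-orbit of a factor $C_i$. The symmetry group of
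a connected Dynkin diagram has order dividing $6$. So $g^{6d}$ fixes each simple
root of $C_i$, and acts on $C_i$ as an element of $S$ does. As $6\neq0$ in $k$,
the image of $g^d$ in the algebraic group $\Aut(C_i)$ is semisimple. By
Steinberg--Winter it normalizes a maximal torus $S_i$ of $M_i$. Take the product
of the translates of $S_i$ by $1,g,\dots,g^{d-1}$, for one $i$ in each orbit.
\end{proof}

\subsection{Example}
The introduction of \cite{Lin20} conjectures that complete reducibility of
$\Gamma$ alone is enough in Theorem \ref{thm:A}. The following example shows
that the rank condition cannot simply be omitted.

Let $\operatorname{char}k=p>2$ and $H=\GL(k^2\otimes k^p)$. Let
$\Delta\subset\GL_p$ be the diagonal torus, let $c$ be the cyclic shift
$e_i\mapsto e_{i+1}$ $(i\in\bZ/p)$, and let $u\ne1$ be a unipotent element of
$\SL_2$. Take $M=\SL_2\otimes\Delta$ and $g=u\otimes c$, so that
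$\Gamma=\langle1\otimes\Delta,g\rangle$. For $0\ne x\in k^2$, the vectors
$u^ix\otimes e_i$ have distinct $\Delta$-weights and are permuted cyclically by
$g$, so they span a simple $\Gamma$-module. These modules span $k^2\otimes k^p$,
so $\Gamma$ is $H$-completely reducible. If $g$ normalized a maximal torus of
$M$, then $u$ would normalize a maximal torus of $\SL_2$. That torus would
contain the unipotent element $u^2\ne1$, which is impossible.

\section{Completely reducible mod $p$ Galois representations}

Let $I_K\subset G_K$ be the inertia group, let $q=\#\kappa$, and fix a lift
$\Phi\in G_K$ of the arithmetic Frobenius. The following is essentially
\cite[Theorem 4]{Lin20}.

\begin{thm}\label{thm:structure}
If $\bar\rho:G_K\to G(\bFp)$ is completely reducible, then some maximal torus
contains $\bar\rho(I_K)$ and is normalized by $\bar\rho(G_K)$. If $\bar\rho$ is
irreducible, then $Z_G(\bar\rho(I_K))^\circ$ is such a torus.
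\end{thm}

\begin{proof}
Choose $L$ for the finite group $\Gamma=\bar\rho(G_K)$ as in Lemma
\ref{lem:levi}; in the irreducible case $L=G_{\bFp}$. The image of wild inertia
is a normal $p$-subgroup of $\Gamma$, so it is trivial by Borel--Tits applied in
$L$. Hence $\bar\rho(I_K)$ is generated by one element $s$ of order prime to
$p$. The reductive group $M=Z_L(s)^\circ$ contains a maximal torus of $G_{\bFp}$
containing $s$. It is normalized by $g=\bar\rho(\Phi)$, and
$\Gamma=\langle s,g\rangle$. By Theorem \ref{thm:irr}, $M$ is equal to that torus.
\end{proof}

\section{Hodge--Tate regular crystalline lifts}

Let $T\subset G$ be a split maximal torus over $\bZ$, with normalizer $N$ and
cocharacter lattice $X$. An element of $X$ is \emph{regular} if no root vanishes
on it. A $G$-valued representation is \emph{crystalline} if its composite with
every algebraic representation of $G$ is crystalline. It then has a conjugacy
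class of Hodge--Tate cocharacters for each $\Qp$-embedding of $K$ in $\bar K$,
and it is \emph{Hodge--Tate regular} if all of these are regular. (In
\cite{Lin20} the same cocharacters are indexed by embeddings of the coefficient
field.) Both properties can be checked after a finite unramified extension of
$K$; see \cite{Fo94}. We give the cyclotomic character weight $1$.

\subsection{Lubin--Tate characters}
Let $E=K_f\subset\bar K$, with ring of integers $\cO$ and residue field $\bF$,
and put $\varphi=\Phi|_E$. Let $\chi:I_K=I_E\to\cO^\times$ be the restriction to
inertia of a Lubin--Tate character of $E$. We recall three standard properties.
\begin{enumerate}
\item[(a)] $\chi(\Phi\tau\Phi^{-1})=\varphi(\chi(\tau))$ for $\tau\in I_K$, by
functoriality of the Artin map \cite[6.11]{Iw86}.
\item[(b)] The reduction $\bar\chi:I_K\to\bF^\times$ is onto. Since tame inertia
is procyclic, every character $I_K\to\bF^\times$ is a power of $\bar\chi$.
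\item[(c)] Let $\sigma$ run over the $\Qp$-embeddings $E\to\bar K$. A character
of $G_E$ which equals $\prod_\sigma(\sigma\circ\chi)^{a_\sigma}$ on inertia, with
$a_\sigma\in\bZ$, is crystalline with Hodge--Tate weight $a_\sigma$ at $\sigma$;
see \cite[III.A]{Se89} and \cite[Appendix B]{Co11}.
\end{enumerate}

The characters $\varphi^i\circ\chi$ involve only the $K$-linear embeddings of
$E$. To reach the others we use one more character. Write $q=p^r$, and let
$\Sigma$ be the set of $\sigma$ which induce $x\mapsto x^{p^j}$ on $\bF$ for some
$0\le j<r$. Looking at residue fields, we see that the sets
$\Sigma\varphi^i=\Phi^i\Sigma$ $(0\le i<f)$ partition the embeddings, that
$\varphi^i\in\Sigma\varphi^i$, and that $\gamma\Sigma=\Sigma$ for
$\gamma\in G_E$. Therefore
\[
\psi=\prod_{\sigma\in\Sigma}\sigma\circ\chi
\]
takes values in $\cO^\times$ and satisfies (a), and
$\varphi^i\circ\psi=\prod_{\sigma\in\Sigma\varphi^i}\sigma\circ\chi$.

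\subsection{The formula}\label{sec:formula}

\begin{prop}\label{prop:lift}
Let $\bar\rho:G_K\to N(\bF)$ satisfy $\bar\rho(I_K)\subset T(\bF)$. Suppose that
the image $w$ of $\bar\rho(\Phi)$ in the Weyl group satisfies $w^f=1$, where
$f=[\bF:\kappa]$. Then $\bar\rho$ has a lift to $N(W(\bF))$, and a lift to
$N(\cO)$ which is crystalline and Hodge--Tate regular as a $G$-valued
representation.
\end{prop}

\begin{proof}
Let $R$ be $W(\bF)$ or $\cO$, and suppose that $v:I_K\to T(R)$ is a continuous
homomorphism lifting $\bar\rho|_{I_K}$ with
\begin{equation}\label{eq:equiv}
v(\Phi\tau\Phi^{-1})=w(v(\tau))\qquad(\tau\in I_K).
\end{equation}
Since $N$ is smooth, $\bar\rho(\Phi)$ lifts to some $n\in N(R)$. Since
$G_K=I_K\rtimes\Phi^{\widehat\bZ}$ and $N(R)$ is profinite, the rule
$\rho(\tau\Phi^a)=v(\tau)n^a$ $(a\in\widehat\bZ)$ defines a continuous lift
$\rho$ of $\bar\rho$. For $R=W(\bF)$ the Teichm\"uller lift of $\bar\rho|_{I_K}$
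satisfies \eqref{eq:equiv}, which proves the first assertion.

Now let $R=\cO$ and $m=q^f-1$. By (b) we can write
$\bar\rho|_{I_K}=\mu\circ\bar\chi$ with $\mu\in X$. Conjugating by $\Phi$ gives
$q\mu\equiv w\mu\pmod{mX}$, so
\[
\lambda=\frac{qw^{-1}\mu-\mu}{m}
\]
lies in $X$. Choose $\nu\in mX$ such that $\nu$ and $\lambda+\nu$ are regular;
a large multiple of a regular element of $mX$ will do. For $\eta\in X$ and
$x\in\cO^\times$ put $\Nm_\eta(x)=\prod_{i=0}^{f-1}(w^{-i}\eta)(\varphi^ix)\in T(\cO)$,
and define
\begin{equation}\label{eq:v}
v(\tau)=\Nm_\lambda(\chi(\tau))\cdot\Nm_\nu(\psi(\tau)).
\end{equation}

\emph{Equivariance.} As $w^f=1$ and $\varphi^f=1$, a shift of the index gives
$\Nm_\eta(\varphi x)=w(\Nm_\eta(x))$. Both $\chi$ and $\psi$ satisfy (a), so $v$
satisfies \eqref{eq:equiv}.

\emph{Reduction.} The second factor of \eqref{eq:v} reduces to $1$ because
$\nu\in mX$. The first reduces to $\mu(\bar\chi(\tau))$, because $\varphi$
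reduces to the $q$-th power map and
\[
\sum_{i=0}^{f-1}(qw^{-1})^i\lambda=\frac{(qw^{-1})^f\mu-\mu}{m}=\mu .
\]
So $v$ extends to a lift $\rho$ of $\bar\rho$ as above.

\emph{Weights.} Since $n^f\in T(\cO)$, we have $\rho(G_E)\subset T(\cO)$.
Expanding \eqref{eq:v} gives $v=\prod_\sigma\lambda_\sigma\circ\sigma\circ\chi$,
where for $\sigma\in\Sigma\varphi^i$
\[
\lambda_\sigma=
\begin{cases}
w^{-i}(\lambda+\nu)&\text{if }\sigma=\varphi^i,\\
w^{-i}\nu&\text{otherwise.}
\end{cases}
\]
Apply (c) to the composite of $\rho|_{G_E}$ with each character of $T$. It shows
that $\rho|_{G_E}$ is crystalline, with Hodge--Tate cocharacter $\lambda_\sigma$
at $\sigma$. Every $\lambda_\sigma$ is regular and $E/K$ is unramified, so $\rho$
is crystalline and Hodge--Tate regular.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}\label{sec:end}
By smoothness, every element of $G(\bF)$ lifts to $G(W(\bF))\subset G(\cO)$. We
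may therefore replace $\bar\rho$ by a $G(\bF)$-conjugate.

For (1) and (2) we may also enlarge $\bF$. Do so until the torus of Theorem
\ref{thm:structure} is $G(\bF)$-conjugate to $T$ and $[\bF:\kappa]$ is divisible
by the order of the Weyl group. After conjugation, Proposition \ref{prop:lift}
applies.

For (3), put $f=[\bF:\kappa]$. Maximal $\bF$-split tori are $G(\bF)$-conjugate
\cite[20.9]{Bo91}, so we may assume
$\bar\rho(I_K)=\langle s\rangle\subset T(\bF)$. By Theorem \ref{thm:structure},
$Z_G(s)^\circ=T$ and $\bar\rho$ takes values in $N(\bF)$. Centralizers of
semisimple elements are connected when the derived group is simply connected
\cite[\S8]{St68}, so $Z_G(s)=T$. Now $\bar\rho(\Phi)^f$ conjugates $s$ to
$s^{q^f}=s$, and hence lies in $T$. Thus $w^f=1$, and Proposition
\ref{prop:lift} applies over $\bF$ itself. \qed

\paragraph{Remark}
The hypotheses of (3) are those of \cite[Theorem 5(2)]{Lin20}. The Hodge--Tate
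regular version \cite[Theorem 6(2)]{Lin20} is deduced there from that theorem,
although its wording does not repeat the irreducibility assumption. We assert
(3) only for irreducible $\bar\rho$. In (1) and (2), complete reducibility
enters only through Theorem \ref{thm:structure}. So these parts hold for every
$\bar\rho$ which satisfies the first conclusion of that theorem, that is, for
the quasi-semisimple representations of \cite{Lin20}.

\begin{thebibliography}{GHS18}

\bibitem[Ao25]{Ao25} K. Aoki, \emph{Crystalline lifts of semisimple $G$-valued
Galois representations with fixed determinant}, arXiv:2501.00259.

\bibitem[Bo91]{Bo91} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Graduate
Texts in Mathematics 126, Springer, 1991.

\bibitem[BT71]{BT71} A. Borel and J. Tits, \emph{\'El\'ements unipotents et
sous-groupes paraboliques de groupes r\'eductifs. I}, Invent. Math. 12 (1971),
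95--104.

\bibitem[Co11]{Co11} B. Conrad, \emph{Lifting global representations with local
properties}, preprint, 2011.

\bibitem[CF26]{CF26} S. Cotner and T. Feng, \emph{Local Langlands functoriality
for Yu's supercuspidals I: Kaletha's parametrization}, arXiv:2609.16381.

\bibitem[Fo94]{Fo94} J.-M. Fontaine, \emph{Repr\'esentations $p$-adiques
semi-stables}, Ast\'erisque 223 (1994), 113--184.

\bibitem[GHS18]{GHS18} T. Gee, F. Herzig and D. Savitt, \emph{General Serre
weight conjectures}, J. Eur. Math. Soc. 20 (2018), 2859--2949.

\bibitem[He09]{He09} F. Herzig, \emph{The weight in a Serre-type conjecture for
tame $n$-dimensional Galois representations}, Duke Math. J. 149 (2009), 37--116.

\bibitem[Hu75]{Hu75} J. E. Humphreys, \emph{Linear algebraic groups}, Graduate
Texts in Mathematics 21, Springer, 1975.

\bibitem[Iw86]{Iw86} K. Iwasawa, \emph{Local class field theory}, Oxford
University Press, 1986.

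\bibitem[Lin20]{Lin20} Z. Lin, \emph{Crystalline lifts and a variant of the
Steinberg--Winter theorem}, arXiv:2011.08766.

\bibitem[Lin23]{Lin23} Z. Lin, \emph{A Deligne--Lusztig type correspondence for
tame $p$-adic groups}, arXiv:2306.02093.

\bibitem[Se89]{Se89} J.-P. Serre, \emph{Abelian $l$-adic representations and
elliptic curves}, 2nd ed., Addison-Wesley, 1989.

\bibitem[St68]{St68} R. Steinberg, \emph{Endomorphisms of linear algebraic
groups}, Mem. Amer. Math. Soc. 80, 1968.

\bibitem[Wi67]{Wi67} D. J. Winter, \emph{Algebraic group automorphisms having
finite fixed point sets}, Proc. Amer. Math. Soc. 18 (1967), 371--377.

\end{thebibliography}

\end{document}
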